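\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{The onset of instability for zonal jets of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-jet is the zonal solution of the Euler equation on a rotating sphere whose stream function is the Legendre polynomial of degree $n$. Constantin, Germain, Lin and Zhu determined the rotation rates $\omega$ for which the $3$-jet is linearly unstable. We determine the critical rotation rates $\omega_n^-<0<\omega_n^+$ for every $n\ge4$. For all even $n$, for $n=5$ and for all large odd $n$, we prove that the $n$-jet is linearly unstable if and only if $\omega\in(\omega_n^-,\omega_n^+)$. For the finitely many remaining odd degrees, $\omega_n^\pm$ are still the exact endpoints of the unstable set, but we do not exclude a return to stability in a short window of negative rotation rates. Rayleigh's criterion is never sharp, and it overestimates both critical rates by the fraction $2/n+o(1/n)$.
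\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Planetary zonal flows}
Stratospheric motion is nearly horizontal and inviscid, and at leading order it obeys the Euler equation on a rotating sphere \cite{CG}. The winds of the giant planets form alternating eastward and westward bands. Three bands give a fair picture of Uranus, while Jupiter and Saturn have many more. One therefore wants to know how fast a planet must rotate to stabilize a flow with a given number of bands.

\subsection{Euler's equation on the sphere}
Let $\varphi$ be the longitude, $s\in[-1,1]$ the sine of the latitude and $\omega$ the rotation rate. The stream function $\Psi$ and the vorticity $\Upsilon=\Delta\Psi$ satisfy
\[
\partial_t\Upsilon+(\partial_\varphi\Psi\,\partial_s-\partial_s\Psi\,\partial_\varphi)(\Upsilon+2\omega s)=0 .
\]
Every $\Psi_0=\Psi_0(s)$ is a steady solution. With $\Upsilon_0=\Delta\Psi_0$, the linearized operator is
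\[
\mathcal L_\omega=\Psi_0'\partial_\varphi-(\Upsilon_0'+2\omega)\partial_\varphi\Delta^{-1},
\]
acting on vorticities in $L^2(\mathbb S^2)$ with zero mean. It is a compact perturbation of a skew-adjoint operator, so its spectrum off the imaginary axis consists of eigenvalues. The flow is \emph{linearly unstable} if some eigenvalue has positive real part, and \emph{spectrally stable} otherwise.

\subsection{The $n$-jets and their stability}
The $n$-jet is the flow $\Psi_0=P_n$, where $P_n$ is the Legendre polynomial. Throughout the paper,
\[
\Lambda=n(n+1),\qquad U=P_n',\qquad m=\min_{[-1,1]}U,\qquad M=\max_{[-1,1]}U=\frac\Lambda2 .
\]
Rayleigh's criterion gives spectral stability for $\omega\notin(\frac12\Lambda m,\frac12\Lambda M)$. Inside this interval the following is known.
\begin{itemize}
\item The $1$-jet and the $2$-jet are stable \cite{CG}.
\item Constantin, Germain, Lin and Zhu \cite{CGLZ} proved that the flow $2P_3$ is linearly unstable exactly for $\omega\in(\omega_{cr}^-,\frac{99}2)$, where $\omega_{cr}^-\approx-16.07$ is defined by a Sturm--Liouville problem. They use the index theory of Lin and Zeng \cite{LZ}, which Lin, Yang and Zhu \cite{LYZ} had applied on the $\beta$-plane. A rigorous enclosure of an unstable eigenvalue in degree three appears in \cite{V}.
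\item For $n\ge4$ we know only of numerical studies of low degrees, by Baines \cite{B}, by Sasaki, Takehiro and Yamada \cite{STY}, and by Marzuola and Taylor \cite{T}.
\end{itemize}

\medskip\noindent
\textbf{Main question.} \emph{What are the critical rotation rates of the $n$-jet, and is it unstable at every rate between them?}

\subsection{Main results}

\subsubsection{Ranges of linear stability or instability}
Let $1\le k\le n-1$, and let $c\ge M$ or $c<m$. Denote by $\nu_k(c)$ the smallest $\nu>0$ for which
\begin{equation}\label{SL}
((1-s^2)\Phi')'-\frac{k^2}{1-s^2}\Phi+\Lambda\Phi=\frac{\nu}{|U-c|}\Phi,\qquad\Phi(\pm1)=0,
\end{equation}
has a nontrivial solution. Define
\begin{equation}\label{crit}
\omega_n^+=\frac12\max_{1\le k\le n-1}\bigl(\Lambda M-\nu_k(M)\bigr),\qquad
\omega_n^-=\frac12\min_{1\le k\le n-1}\ \sup_{c<m}\bigl(\Lambda c+\nu_k(c)\bigr).
\end{equation}
Our first result settles the positive half-line in every degree.

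\begin{Theorem}\label{thm+}
Let $n\ge4$. Then $\frac12(\Lambda-3n+2)M\le\omega_n^+<\frac12\Lambda M$. The $n$-jet is linearly unstable for $\omega\in[0,\omega_n^+)$ and spectrally stable for $\omega\in[\omega_n^+,\infty)$.
\end{Theorem}

For $n=3$ and $c=M$, \eqref{SL} is a Legendre equation, with $\nu_1(M)=\frac{45}2$ and $\nu_2(M)=\frac{75}2$. So \eqref{crit} gives $\omega_3^+=\frac{99}4$, which is the rate $\frac{99}2$ of \cite{CGLZ} for the flow $2P_3$.

Our second result concerns the negative half-line.

\begin{Theorem}\label{thm-}
Let $n\ge4$ and $\hat\omega_n=\frac12(\Lambda-3n+2)m$. Then $\frac12\Lambda m<\omega_n^-\le\hat\omega_n$, and $\omega_n^-=-\omega_n^+$ if $n$ is even.

{\rm(i)} The $n$-jet is spectrally stable for $\omega\in(-\infty,\omega_n^-]$. For some $\varepsilon_n>0$ it is linearly unstable for $\omega\in(\omega_n^-,\omega_n^-+\varepsilon_n)\cup(\hat\omega_n,0]$.

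{\rm(ii)} There is an absolute constant $n_0$ such that, if $n$ is even, $n=5$ or $n\ge n_0$, the $n$-jet is linearly unstable for every $\omega\in(\omega_n^-,0]$.
\end{Theorem}

Thus $\omega_n^-$ and $\omega_n^+$ are always the infimum and the supremum of the unstable set, and in the cases of (ii) this set equals $(\omega_n^-,\omega_n^+)$. We expect the same for odd $n$ with $7\le n<n_0$, but we have not proved it. For these degrees only the window $[\omega_n^-+\varepsilon_n,\hat\omega_n]$ is undecided. It occupies less than the fraction $3/n$ of $(\frac12\Lambda m,0)$. The constant $n_0$ comes from a compactness argument and is not explicit.

Our last result measures the error in Rayleigh's criterion.

\begin{Theorem}\label{thmasy}
As $n\to\infty$,
\[
\omega_n^+=\frac{\Lambda M}2\Bigl(1-\frac2n+o\Bigl(\frac1n\Bigr)\Bigr),\qquad
\omega_n^-=\frac{\Lambda m}2\Bigl(1-\frac2n+o\Bigl(\frac1n\Bigr)\Bigr).
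\]
\end{Theorem}

\subsubsection{Ideas of the proof}
As in \cite{CGLZ,LYZ}, we count neutral modes according to the sign of their energy. For $n=3$, each relevant Fourier mode has one negative energy direction, $U$ has one critical point, and the endpoint problems can be solved explicitly. None of this holds in higher degree, and we use three tools instead.

First, a dual variational inequality (Lemma \ref{dual}) gives stability for any number of negative directions. Second, a one-parameter family of supersolutions (Lemma \ref{res}) controls the embedded eigenvalues at the critical values of $U$. It extends an identity of Thuburn and Haynes \cite{TH} that is used in \cite{CGLZ}. Third, the sharp inequality
\[
2|P_n'|+(1-s^2)|P_n''|\le n(n+1)
\]
shows that the neutral modes on the branches with speed $c\ge M$ all have negative energy (Lemma \ref{mono}). These branches are therefore monotone, and stability cannot return once it is lost.

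For odd $n$ the minimum of $U$ is interior, and the branches with $c<m$ need not be monotone. A return to stability must then be excluded by quantitative estimates, which causes the restriction in Theorem \ref{thm-} (ii).

\subsubsection{Mechanisms causing instability}
Both mechanisms found in \cite{CGLZ} persist. At $\omega_n^+$, and at $\omega_n^-$ for even $n$, an isolated eigenvalue of negative energy reaches the edge of the essential spectrum. At $\omega_n^-$ for odd $n$, isolated eigenvalues collide away from the essential spectrum (see the proof of Proposition \ref{onset}).

\subsection{Organization of the article}
Section 2 contains the index lemma, the stability criterion and the study of neutral modes. Theorems \ref{thm+}, \ref{thm-} and \ref{thmasy} are proved in Sections 3, 4 and 5. From now on $n\ge4$ and $\Lambda_*=\Lambda-2$. Integrals without limits are over $(-1,1)$ with respect to $ds$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

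\section{Hamiltonian structure and neutral modes}

\subsection{Properties of the profile}
The function $U$ is the Gegenbauer polynomial $C_{n-1}^{(3/2)}$. Its zeros are simple and lie in $(-1,1)$, and
\begin{equation}\label{Uode}
(1-s^2)U''-4sU'+\Lambda_*U=0 .
\end{equation}
We refer to \cite{Sz} for standard facts about these polynomials. Let $s_1$ be the largest critical point of $U$.

\begin{Lemma}\label{U}
{\rm(i)} At a critical point $\sigma$ of $U$ we have $(1-\sigma^2)U''(\sigma)=-\Lambda_*U(\sigma)\ne0$, and $|U(\sigma)|$ increases strictly with $|\sigma|$. If $n$ is even, then $m=-M$. If $n$ is odd, then $m<0$ is attained exactly at $\pm s_1$.

{\rm(ii)} We have $(1-s^2)U^2\le\Lambda/2$, and $U(\sigma)^2\le\frac{\Lambda+2}{2\Lambda}M^2$ at critical points.

{\rm(iii)} We have $2|U|+(1-s^2)|U'|\le\Lambda$ on $[-1,1]$.
\end{Lemma}

\begin{proof}
By \eqref{Uode}, the Sonin function $U^2+(1-s^2)U'^2/\Lambda_*$ has derivative $6sU'^2/\Lambda_*$. Together with $U(s_1)<0$ and parity, this gives (i). The addition theorem for Legendre functions gives
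\[
\frac2\Lambda(1-s^2)U^2+\frac2{\Lambda\Lambda_*}(1-s^2)^2U'^2\le1 ,
\]
and hence the first claim of (ii). If $1-s^2\ge4/(\Lambda+2)$, it also gives $U^2\le\frac{\Lambda+2}{2\Lambda}M^2$ and, by Cauchy--Schwarz,
\[
\bigl(2|U|+(1-s^2)|U'|\bigr)^2\le\frac{2\Lambda}{1-s^2}+\frac{\Lambda\Lambda_*}2\le\Lambda^2 .
\]
By parity, it remains to consider the interval where $s>0$ and $1-s^2<4/(\Lambda+2)$. Since $|U'|\le U'(1)=\Lambda_*M/4$, we have $U\ge M(1-\Lambda_*(1-s)/4)>0$ there. So this interval lies to the right of all zeros of $U$, and $U',U''>0$ on it by Rolle's theorem. In particular it contains no critical point. On this interval
\[
\bigl(2U+(1-s^2)U'\bigr)'=2(1-s)U'+(1-s^2)U''\ge0,
\]
and the function being differentiated equals $\Lambda$ at $s=1$.
\end{proof}

\subsection{Hamiltonian structure and an index lemma}
Let $\V$ be the space of $\Phi$ with $\int\bigl((1-s^2)|\Phi'|^2+|\Phi|^2/(1-s^2)\bigr)<\infty$. It embeds compactly in $L^2(-1,1)$, and $C_c^\infty(-1,1)$ is dense in it. For real $k\ge1$ let
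\[
\Delta_k\Phi=((1-s^2)\Phi')'-\frac{k^2}{1-s^2}\Phi
\]
be the self-adjoint operator with form domain $\V$. The eigenvalues of $-\Delta_k$ are $(k+j)(k+j+1)$, $j\ge0$, with eigenfunctions $(1-s^2)^{k/2}C_j^{(k+1/2)}$. For integer $k$ these are multiples of $P_{k+j}^k$.

Put $a=2\omega/\Lambda$. On the Fourier mode $e^{ik\varphi}$, $k\ge1$, the operator $\mathcal L_\omega$ acts as $ikT_k$, where
\[
T_k=a+(U-a)L_k,\qquad L_k=1+\Lambda\Delta_k^{-1}.
\]
Since $T_k$ is real, the $n$-jet is linearly unstable if and only if some $T_k$ has a non-real eigenvalue. The operator $T_k$ is symmetric for the energy form $[f,g]=\langle L_kf,g\rangle$. An eigenvector for a non-real eigenvalue therefore has $[\Upsilon,\Upsilon]=0$, and it has $L_k\Upsilon\ne0$. This is impossible for $k\ge n$, where $L_k\ge0$. So let $1\le k\le n-1$, and set
\[
\kappa=n-k,\qquad H_k=-\Delta_k-\Lambda .
\]
Both $L_k$ and $H_k$ have $\kappa$ negative eigenvalues, and their kernel is spanned by $P_n^k$.

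For $c\ne a$ and $\Phi=\Delta_k^{-1}\Upsilon$, the equation $T_k\Upsilon=c\Upsilon$ is the Rayleigh equation
\begin{equation}\label{Ray}
H_k\Phi+\Lambda w\Phi=0,\qquad w=\frac{c-a}{c-U}.
\end{equation}
If $c\ne a$ is real, we speak of a \emph{neutral mode} with speed $c$. Then $\Upsilon=-\Lambda(1-w)\Phi$ and $L_k\Upsilon=\Lambda w\Phi$, so its \emph{energy} is
\begin{equation}\label{energy}
[\Upsilon,\Upsilon]=-\Lambda^2\int w(1-w)|\Phi|^2 .
\end{equation}

If $n$ is odd, $T_k$ preserves parity. We then let $X_k$ be the subspace of $L^2(-1,1)$ of functions with the parity of $P_{n-1}^k$. On $X_k$, the operator $L_k$ is invertible and has $\lceil\kappa/2\rceil$ negative eigenvalues.

We use Pontryagin's theorem \cite{P} (see also \cite{CP}): \emph{let $L$ be bounded, invertible and self-adjoint, with negative spectral subspace of dimension $d<\infty$; then every bounded operator that is symmetric for $\langle L\cdot,\cdot\rangle$ has a $d$-dimensional invariant subspace on which this form is nonpositive.}

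\begin{Lemma}\label{index}
Consider either of the following settings:

{\rm(a)} $0\le a<M$, $(k,a)\ne(1,0)$, $X=L^2(-1,1)$ and $d=\kappa$;

{\rm(b)} $n$ is odd, $X=X_k$ and $d=\lceil\kappa/2\rceil$.

\noindent Suppose that $T_k$ has only real eigenvalues. Then $X$ contains a neutral mode of nonpositive energy. If all such modes have negative energy, then $X$ contains $d$ linearly independent ones.
\end{Lemma}

\begin{proof}
Let $\hat T$ be the operator induced by $T_k$ on $X/\ker(L_k|_X)$. We first check that $a$ is not an eigenvalue of $\hat T$. This is clear in (b). In (a), an eigenvector would satisfy $(U-a)L_k\Upsilon=tP_n^k$ with $t\ne0$, so $P_n^k/(U-a)\in L^2$. But $P_n^k$ is a multiple of $(1-s^2)^{k/2}U^{(k-1)}$, which by Rolle's theorem does not vanish at the largest zero of $U-a$.

Since $T_k=a$ on $\ker L_k$, every eigenvector of $\hat T$ now lifts to an eigenvector of $T_k$ with the same eigenvalue and energy. Let $E$ be a $d$-dimensional nonpositive invariant subspace of $\hat T$. Its eigenvectors give neutral modes of nonpositive energy. A Jordan chain $(\hat T-c)x_1=x_0$, $(\hat T-c)x_0=0$ forces $[x_0,x_0]=0$. So under the last hypothesis $\hat T|_E$ is diagonalizable.
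\end{proof}

\subsection{The non-resonant neutral modes and a stability criterion}
Let $c\ge M$ or $c<m$. Then $|U-c|\ge C(1-s^2)$ for some $C>0$, so $H_k+\nu/|U-c|$ has form domain $\V$ for $\nu\ge0$. Its eigenvalues are simple, and the $j$-th eigenfunction has $j-1$ zeros in $(-1,1)$. Each eigenvalue increases continuously and strictly to $+\infty$ with $\nu$. Hence the $j$-th eigenvalue vanishes at some $\nu=\nu_{k,j}(c)>0$ exactly when $j\le\kappa$, and
\[
\nu_{k,1}(c)>\dots>\nu_{k,\kappa}(c)=\nu_k(c).
\]
Define the \emph{branches}
\[
A_{k,j}(c)=c-\frac{\nu_{k,j}(c)}\Lambda\quad(c\ge M),\qquad A_{k,j}(c)=c+\frac{\nu_{k,j}(c)}\Lambda\quad(c<m).
\]
If $m<a<M$, a neutral mode with such a speed $c$ has $a=A_{k,j}(c)$ for exactly one $j$, and it is a multiple of the corresponding real eigenfunction $\Phi$. For odd $n$ it lies in $X_k$ if and only if $j\equiv\kappa\pmod2$.

By analytic perturbation theory \cite{K}, $A_{k,j}$ and $\Phi$ are analytic in $c\notin[m,M]$. By monotone convergence of forms and the compactness of $\V\subset L^2$, $A_{k,j}$ is continuous at $c=M$. Differentiating \eqref{Ray} along $a=A_{k,j}(c)$ and pairing with $\Phi$ gives
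\begin{equation}\label{slope}
A_{k,j}'(c)=\frac{\int w(1-w)\Phi^2}{\int w\Phi^2},\qquad c\notin[m,M].
\end{equation}
Here $w>0$, so by \eqref{energy} the slope and the energy have opposite signs. Similar formulae appear in \cite{LYZ,CGLZ}. Set
\[
a_k^+=A_{k,\kappa}(M),\qquad a_k^-=\sup_{c<m}A_{k,\kappa}(c).
\]
Then $\omega_n^+=\frac\Lambda2\max_ka_k^+$ and $\omega_n^-=\frac\Lambda2\min_ka_k^-$.

\begin{Lemma}\label{dual}
Let $W$ be continuous and positive on $[-1,1]$, and suppose that $H_k+W$ has $\kappa$ negative eigenvalues. Then, for every $\Phi$ in the domain of $H_k$ with $H_k\Phi\ne0$,
\[
\int\frac{|H_k\Phi|^2}W+\langle H_k\Phi,\Phi\rangle>0 .
\]
\end{Lemma}

\begin{proof}
Let $E$ be the negative spectral subspace of $H_k+W$. Then $H_k$ is negative definite on $E$, and $E$ is maximal with this property. Write $\Phi=\Phi_1+\Phi_2$ with $\Phi_1\in E$ and $H_k\Phi_2\perp E$. By maximality $\langle H_k\Phi_2,\Phi_2\rangle\ge0$. The expression in the lemma equals
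\[
\int\frac{|H_k\Phi+W\Phi_1|^2}W+\langle H_k\Phi_2,\Phi_2\rangle-\langle(H_k+W)\Phi_1,\Phi_1\rangle .
\]
This is a sum of three nonnegative terms. They all vanish only if $\Phi_1=0$ and $H_k\Phi=0$.
\end{proof}

Let $\langle f\rangle_k$ be the mean of $f$ for the weight $(P_{n-1}^k)^2$. Since $H_kP_{n-1}^k=-2nP_{n-1}^k$, Lemma \ref{dual} with $W=\nu/|U-c|$ and $\nu\uparrow\nu_k(c)$ gives
\begin{equation}\label{Jensen}
\nu_k(c)\le2n\langle|U-c|\rangle_k .
\end{equation}
By continuity this also holds at $c=M$.

\begin{Proposition}\label{stable}
If $a\ge a_k^+$ or $a\le a_k^-$, then $T_k$ has only real eigenvalues.
\end{Proposition}

\begin{proof}
Non-real eigenvalues of $T_k$ are isolated and have finite multiplicity, so they persist under small changes of $a$. We may thus assume $a>a_k^+$ or $a<a_k^-$. Suppose that $c'$ is a non-real eigenvalue, and put $f=H_k\Phi\ne0$. By \eqref{Ray}, $\Lambda\Phi=-(1-\frac{U-a}{c'-a})f$. Pair this with $f$ and separate real and imaginary parts:
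\[
\int(U-a)|f|^2=0,\qquad\Lambda\langle H_k\Phi,\Phi\rangle=-\int|f|^2 .
\]
In particular $m<a<M$. By assumption there is $c\notin[m,M]$ with $\Lambda|c-a|<\nu_k(c)$. Lemma \ref{dual} then applies to $W=\Lambda\frac{c-a}{c-U}$. However,
\[
\int\frac{|f|^2}W=\frac1\Lambda\int\Bigl(1-\frac{U-a}{c-a}\Bigr)|f|^2=-\langle H_k\Phi,\Phi\rangle,
\]
a contradiction.
\end{proof}

This proves the stability claims in Theorems \ref{thm+} and \ref{thm-}.

\subsection{The resonant neutral modes}
Consider a neutral mode $\Phi$ with speed $c$. We call a component $J$ of $\{s\in(-1,1):U(s)\ne c\}$ \emph{active} if $\Phi\not\equiv0$ on $J$. The case $p=1$ of \eqref{super} below, and its use at simple zeros of $U-c$, follow \cite{TH} and \cite[Section 2]{CGLZ}.

\begin{Lemma}\label{res}
Consider a neutral mode with $(k,c)\ne(1,\omega)$.

{\rm(i)} We have $c\ne0$ and $\omega/c>1$. On each active interval $c/(c-U)>0$, and each of its endpoints is $\pm1$ or a critical point of $U$.

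{\rm(ii)} If $U-c$ vanishes somewhere in $(-1,1)$, then $c$ is a critical value of $U$ and
$1-\frac ac>\frac{3\Lambda_*}{8\Lambda}$.

{\rm(iii)} If $k=n-1$, then $1-\frac ac\le\frac{3n-2}\Lambda$.
\end{Lemma}

\begin{proof}
We have $\Phi\in C^1(-1,1)$, and $\Phi/(U-c)\in L^2$ by \eqref{Ray}. So $\Phi$ vanishes at the zeros of $U-c$. Let $J$ be active, $0\le p\le1$ and $\Phi_0=|c-U|^p\sqrt{1-s^2}$. Using
\[
\Delta_k\bigl(\sqrt{1-s^2}\,G\bigr)=\sqrt{1-s^2}\Bigl((1-s^2)G''-4sG'-2G-\frac{k^2-1}{1-s^2}G\Bigr)
\]
and \eqref{Uode}, we find on $J$ that
\[
\frac{(H_k+\Lambda w)\Phi_0}{\Phi_0}=V_p+p(1-p)\frac{(1-s^2)U'^2}{(c-U)^2},\qquad
V_p=\frac{\Lambda(c-a)-p\Lambda_*c}{c-U}+\frac{k^2-1}{1-s^2}-(1-p)\Lambda_* .
\]
As $\Phi_0>0$ on $J$, the ground state representation gives $H_k+\Lambda w\ge V_p$ as forms on $C_c^\infty(J)$. The zeros of $U-c$ are at most double, and they are simple at $\pm1$. By Hardy's inequality the form inequality extends to the closure of $C_c^\infty(J)$ in $\V$, which contains $\Phi1_J$. Pairing \eqref{Ray} with $\Phi1_J$, we obtain
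\begin{equation}\label{super}
\int_JV_p|\Phi|^2\,ds\le0 .
\end{equation}

(i) Since $V_1=\frac{2(c-\omega)}{c-U}+\frac{k^2-1}{1-s^2}$, we must have $\frac{c-\omega}{c-U}<0$ on every active interval. Suppose that an endpoint $\sigma\in(-1,1)$ of $J$ is a simple zero of $U-c$. The Frobenius exponents of \eqref{Ray} at $\sigma$ are $0$ and $1$, so $\Phi(\sigma)=0$ forces $\Phi'(\sigma)\ne0$. The adjacent interval is then active too. This is impossible, because $c-U$ has the opposite sign there. Hence all interior endpoints are critical points. If there is one, Lemma \ref{U} (i) gives $c/(c-U)>0$ on $J$. If there is none, then $c\ge M$ or $c\le m$, and the same holds. It follows that $(c-\omega)/c<0$.

(ii) In this case $J$ has an interior endpoint $\sigma$. By Lemma \ref{U} (i), the exponents at $\sigma$ solve
\[
\alpha(\alpha-1)=\frac{2\Lambda}{\Lambda_*}\Bigl(1-\frac ac\Bigr).
\]
The condition $\Phi/(U-c)\in L^2$ requires a root $\alpha>\frac32$. So the right side exceeds $\frac34$.

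(iii) Take $p=(3n-2)/\Lambda_*$. Then $(1-p)\Lambda_*=k^2-1$, so
$V_p\ge\bigl(\Lambda(1-\frac ac)-(3n-2)\bigr)\frac c{c-U}$. The claim follows from \eqref{super} and (i).
\end{proof}

We record two consequences. First,
\begin{equation}\label{seven}
3n-2<\tfrac38\Lambda_*\qquad\text{for }n\ge7,
\end{equation}
so for $n\ge7$ and $k=n-1$ the case (ii) never occurs. Second, (iii) applied with $a=A_{n-1,1}(c)$ gives $\nu_{n-1}(c)\le(3n-2)|c|$. Hence
\begin{equation}\label{last}
a_{n-1}^+\ge\Bigl(1-\frac{3n-2}\Lambda\Bigr)M\ge\frac M2,\qquad a_{n-1}^-\le\Bigl(1-\frac{3n-2}\Lambda\Bigr)m .
\end{equation}

\section{The critical rotation rate in the positive half-line}

\subsection{Monotonicity of the branches}
Let $\Phi$ be the eigenfunction at a point $a=A_{k,j}(c)$ of a branch. Put $R=|U-c|$ and $\chi=\Phi/\sqrt R$. Multiplying $-\Delta_k\Phi=\Lambda(1-w)\Phi$ by $\Phi/R$ and integrating by parts gives
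\begin{equation}\label{chi}
\Lambda\int(1-w)\chi^2=\int(1-s^2)\chi'^2+\int\Bigl(\frac{k^2}{1-s^2}-\frac{(1-s^2)R'^2}{4R^2}\Bigr)\chi^2 .
\end{equation}
This is valid also for $c=M$. Indeed, at a pole where $R$ vanishes, the Frobenius expansion gives $\Phi\sim C(1-|s|)^{\beta/2}$ with $\beta^2=k^2+2\nu_{k,j}(M)/U'(1)>1$. So the integrals converge, and the boundary term $(1-s^2)\Phi\Phi'/R$ tends to zero. Since $w=|c-a|/R$, \eqref{energy} shows that the energy is negative exactly when \eqref{chi} is positive.

\begin{Lemma}\label{mono}
For $c\ge M$, the mode on each branch $A_{k,j}$ has negative energy. Each $A_{k,j}$ is strictly increasing on $[M,\infty)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{U} (iii), $(1-s^2)|R'|\le2(M-|U|)\le2R$. Hence the last bracket in \eqref{chi} is at least $(k^2-1)/(1-s^2)\ge0$, and it is positive near the critical points of $U$. So the energy is negative. Monotonicity follows from \eqref{slope} and continuity at $M$.
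\end{proof}

\subsection{Proof of Theorem \ref{thm+}}
The bounds on $\omega_n^+$ follow from \eqref{last} and $\nu_k(M)>0$. It remains to prove instability for $0\le a<\max_ka_k^+$.

\smallskip\noindent\textbf{Step 1.} Let $0\le a<a_{n-1}^+$ and $k=n-1$. By Lemma \ref{index} (a), it suffices to show that there is no neutral mode. By Lemma \ref{res} (i), its speed would satisfy $c>0$. If $c\ge M$, then $a=A_{n-1,1}(c)\ge a_{n-1}^+$ by Lemma \ref{mono}, which is false. So we are in the case (ii) of Lemma \ref{res}, and \eqref{seven} leaves only $n\in\{4,5,6\}$.

For these degrees, Lemma \ref{U} (i) shows that the positive critical value $c$ belongs to only one critical point (which is $0$ when $n=5$). So an active interval $J$ has a pole as an endpoint. Moreover $U$ takes the value $c$ both in $(-1,0]$ and in $[0,1)$. For even $n$ this holds because $U(0)=0<c\le U(-s_1)<M$. Hence $0\notin J$. Since $w>0$ on $J$, \eqref{Ray} shows that the form of $H_{n-1}$ is negative on $\Phi1_J$, and therefore on its odd extension. But $H_{n-1}\ge0$ on odd functions, a contradiction.

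\smallskip\noindent\textbf{Step 2.} Let $a_{n-1}^+\le a<a_k^+$ for some $k$. By \eqref{last}, $a\ge M/2$ and $\omega>M$. If a neutral mode had speed $c<M$, then Lemma \ref{res}, Lemma \ref{U} (ii) and $\Lambda\ge20$ would give $c>0$ and
\[
a<\Bigl(1-\frac{3\Lambda_*}{8\Lambda}\Bigr)c\le\frac{53}{80}\sqrt{\frac{11}{20}}\,M<\frac M2 .
\]
So every neutral mode of $T_k$ has $c\ge M$ and lies on a branch. By Lemma \ref{mono}, all these modes have negative energy and each branch carries at most one. The branch $j=\kappa$ carries none, because $a<a_k^+$. Thus there are at most $\kappa-1$ independent neutral modes. By Lemma \ref{index} (a), $T_k$ has a non-real eigenvalue. \qed

\section{The critical rotation rate in the negative half-line}

If $n$ is even, the reflection $s\mapsto-s$ conjugates $T_k$ at $a$ to $-T_k$ at $-a$, and $\nu_k(-c)=\nu_k(c)$ for $c>M$. By Lemma \ref{mono}, $a_k^-=-a_k^+$. So Theorem \ref{thm-} follows from Theorem \ref{thm+}.

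In the rest of this section $n\ge5$ is odd and $a<0$. For $c<m$ we use the variables
\[
y=\frac{U-m}{|m|},\qquad\eta=\frac{a-m}{|m|},\qquad\delta=\frac{m-c}{|m|},\qquad\text{so that}\qquad w=\frac{\eta+\delta}{y+\delta}.
\]
Let $\eta_k$ correspond to $a_k^-$, and put $\eta_*=\min_k\eta_k$. By \eqref{Jensen},
\begin{equation}\label{etak}
\eta_k\le\frac2{n+1}\langle y\rangle_k,\qquad\text{and}\qquad A_{k,\kappa}(c)\to-\infty\ \text{ as }c\to-\infty .
\end{equation}
For fixed $n$ we have $\int(U-c)^{-1}=O(\delta^{-1/2})$ as $\delta\to0$. Testing on the span of $P_k^k,\dots,P_{n-1}^k$ therefore gives $\nu_k(c)\ge C\sqrt\delta$ with $C>0$. Hence $\eta_k>0$. With \eqref{last}, this proves the bounds on $\omega_n^-$.

\subsection{The onset of instability}
Let $k_0=n-1$ if $n\ge7$, and $k_0=3$ if $n=5$. Then
\begin{equation}\label{k0}
\eta_{k_0}<\frac{3\Lambda_*}{8\Lambda}.
\end{equation}
For $n\ge7$ this follows from \eqref{seven} and \eqref{last}. For $n=5$ we have $y=\frac74(3s^2-1)^2$, and the weight $(P_4^3)^2$ is a multiple of $s^2(1-s^2)^3$. So $\langle s^2\rangle_3=\frac3{11}$, $\langle s^4\rangle_3=\frac{15}{143}$ and $\langle y\rangle_3=\frac7{13}$. Then \eqref{etak} gives $\eta_3\le\frac7{39}<0.18<\frac7{20}$.

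\begin{Lemma}\label{reduce}
{\rm(i)} If $\eta>\eta_{k_0}$, then $T_{k_0}$ has a non-real eigenvalue.

{\rm(ii)} If $0<\eta\le\eta_{k_0}$, then every neutral mode, for every $k$, has speed $c<m$.
\end{Lemma}

\begin{proof}
(i) Otherwise, by Lemma \ref{index} (b), $X_{k_0}$ contains a neutral mode $\Phi$. Its speed is negative by Lemma \ref{res}. The only branch in $X_{k_0}$ is $j=\kappa$, so $c<m$ would give $a\le a_{k_0}^-$. Hence $c$ is a critical value. By \eqref{seven} we must have $n=5$, and then $c=m$. For every $c'<m$, \eqref{Ray} gives
\[
\langle H_3\Phi,\Phi\rangle+\Lambda(a-m)\int\frac{|\Phi|^2}{U-c'}<0 .
\]
Since $\Phi$ is odd, $\nu_{3,2}(c')>\Lambda(a-m)$. Letting $c'\uparrow m$ gives $a_3^-\ge a$, a contradiction.

(ii) By \eqref{k0} we have $\omega<m$, so Lemma \ref{res} applies to any speed $c\ge m$. It gives $c<0$ and $\frac{3\Lambda_*}{8\Lambda}<1-\frac ac\le1-\frac am=\eta$, contrary to \eqref{k0}.
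\end{proof}

\begin{Proposition}\label{onset}
The $n$-jet is linearly unstable for all $\eta>\eta_*$ close enough to $\eta_*$.
\end{Proposition}

\begin{proof}
Choose $k$ with $\eta_k=\eta_*$ and write $A=A_{k,\kappa}$. We claim that $A$ attains its supremum on $(-\infty,m)$. If not, let $c_j$ maximize $A$ on $(-\infty,m-1/j]$. By \eqref{etak} such points exist, $c_j\to m$ and $A(c_j)\to a_k^-$. Also $A'(c_j)\ge0$. By \eqref{slope}, the corresponding vorticities, normalized in $L^2$, have nonpositive energy:
\[
1\le\Lambda\langle(-\Delta_k)^{-1}\Upsilon_j,\Upsilon_j\rangle .
\]
Since $\Delta_k^{-1}$ is compact, a subsequence has a nonzero weak limit. This limit is a neutral mode with speed $m$ at $a=a_k^-$, contrary to Lemma \ref{reduce} (ii).

So $A(c_*)=a_k^-$ for some $c_*<m$. The function $A$ and the eigenfunction extend analytically to a complex neighborhood of $c_*$, and $A$ is not constant. By the open mapping theorem, for $a$ slightly larger than $a_k^-$ the equation $A(c)=a$ has a root near $c_*$. This root cannot be real, and it is an eigenvalue of $T_k$.
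\end{proof}

Since $\eta_{k_0}\le(3n-2)/\Lambda$, Theorem \ref{thm-} (i) is proved. For (ii), it remains to treat $\eta_*<\eta\le\eta_{k_0}$. We use the following criterion.

\begin{Lemma}\label{criterion}
Let $\eta_k<\eta\le\eta_{k_0}$. Suppose that, for some $\delta_0>0$, the neutral modes in $X_k$ have negative energy when $\delta\ge\delta_0$ and positive energy when $0<\delta<\delta_0$. Then $T_k$ has a non-real eigenvalue.
\end{Lemma}

\begin{proof}
By Lemma \ref{reduce} (ii), all neutral modes in $X_k$ have $\delta>0$. So they lie on the $\lceil\kappa/2\rceil$ branches with $j\equiv\kappa\pmod 2$. The branch $j=\kappa$ carries none, as $\eta>\eta_k$. On the half-line $\delta\ge\delta_0$, the function $A_{k,j}-a$ has positive slope at each of its zeros, so it has at most one zero. Thus there are at most $\lceil\kappa/2\rceil-1$ independent modes of nonpositive energy, and all have negative energy. Now apply Lemma \ref{index} (b).
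\end{proof}

\subsection{Proof of Theorem \ref{thm-} {\rm(ii)} for the $5$-jet}
Let $\eta_k<\eta\le\eta_3<0.18$. We verify Lemma \ref{criterion} with $\delta_0=0.51$. For $k=4$ there is no neutral mode in $X_k$. So let $k\in\{1,2\}$.

\smallskip\noindent\textbf{The case $\delta\ge0.51$.} On $X_k$ we have $-\Delta_k\ge6$. Also $\frac14(1-s^2)y'^2=63s^2(1-s^2)y\le\frac{63}4y$. Adding $12\int(1-w)\chi^2$ to \eqref{chi} gives
\[
42\int(1-w)\chi^2\ge\int\frac{6(y+\delta)^2+12(y-\eta)(y+\delta)-\frac{63}4y}{(y+\delta)^2}\,\chi^2 .
\]
The numerator decreases in $\eta$, and it increases in $\delta$ for $\delta\ge\eta$. So it is at least $18y^2-5.67y+0.459$. This is positive, since $5.67^2<32.2<72\cdot0.459$. Hence the energy is negative.

\smallskip\noindent\textbf{The case $\delta<0.51$.} We show that there is no neutral mode in $X_k$. It would lie on the branch $j=\kappa-2$, so the lowest eigenvalue of $H_k+30w$ on $X_k$ would vanish. It suffices to find a test function in $X_k$ on which this form is negative.

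Here $s_1=1/\sqrt3$. Let $\varpi=(1-s^2)1_{(s_1,1)}$ if $k=1$, and $\varpi=1_{(0,s_1)}$ if $k=2$. Take $\Phi=|3s^2-1|\sqrt\varpi$ on $(0,1)$, extended with the parity of $X_k$. In the rest of this proof, integrals and forms are taken over $(0,1)$. Put $I=\int\varpi$. The mean of $y$ for the weight $\varpi$ equals $1$ if $k=1$ and $\frac{14}{15}$ if $k=2$. Since $\Phi^2=\frac47y\varpi$, Jensen's inequality gives
\[
30\int w\Phi^2=\frac{120}7(\eta+\delta)\int\frac{y\varpi}{y+\delta}\le\frac{120}7\cdot\frac{\eta+\delta}{1+\delta}\,I\le\frac{120}7\cdot\frac{69}{151}\,I<7.84\,I .
\]
For $k=1$ we have $I=\frac23-\frac8{9\sqrt3}>0.15346$ and
\[
\langle H_1\Phi,\Phi\rangle=\int_{s_1}^136s^2(1-s^2)^2\,ds-28\int\Phi^2=\frac{96}{35}-\frac{272}{105\sqrt3}-16I<1.2473-16I<-7.87\,I .
\]
For $k=2$ we use $4/(1-s^2)\le6$ on $(0,s_1)$ and get $\langle H_2\Phi,\Phi\rangle\le(\frac{16}5-24\cdot\frac8{15})I=-9.6\,I$. In both cases the form is negative. \qed

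\subsection{Proof of Theorem \ref{thm-} {\rm(ii)} for large degree}
Write $s=\cos\vartheta$ and $r=n\vartheta$. The Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} states that, as $j\to\infty$,
\[
\frac{C_j^{(\alpha+1/2)}(\cos(r/j))}{C_j^{(\alpha+1/2)}(1)}\to\Gamma(\alpha+1)\Bigl(\frac2r\Bigr)^\alpha J_\alpha(r)
\]
locally uniformly for $r\in\mathbb C$. In particular $U/M\to u(r)=2J_1(r)/r$. On $[0,\infty)$ the function $u$ has a unique minimum point $r_0$. This minimum is nondegenerate and $u(r_0)<0$. With Lemma \ref{U} (ii), we get $n\arccos s_1\to r_0$, $m/M\to u(r_0)$, and
\begin{equation}\label{ylim}
y\to1-\frac{u(r)}{u(r_0)}\ \text{ locally with all derivatives},\qquad|y-1|\le\frac C{n\sin\vartheta}.
\end{equation}
Constants are now independent of $n$. We verify Lemma \ref{criterion} with $\delta_0=3/n$ by means of two lemmas.

\begin{Lemma}\label{far}
Let $n$ be large, $0<\eta\le2.2/n$ and $\delta\ge3/n$. Then every neutral mode, for every $k$, has negative energy.
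\end{Lemma}

\begin{proof}
We must show that $\int(y-\eta)(y+\delta)^{-2}\Phi^2>0$. Put $s=\tanh(x_1+t)$, where $s_1=\tanh x_1$. Then $ds=(1-s^2)dt$, and $r\to r_0e^{-t}$ for bounded $t$. By \eqref{ylim}, $y$ converges in $C^2([-1,1])$, as a function of $t$, to a limit of the form $\gamma t^2+O(t^3)$ with $\gamma>0$. Also $y=\partial_ty=0$ at $t=0$.

Equation \eqref{Ray} reads $\partial_t^2\Phi=(k^2-\Lambda(1-s^2)(1-w))\Phi$, and $w>0$. So $F=\Phi^2$ satisfies $F''\ge-b^2F$ on $|t|\le1$, with $b$ independent of $n,k,\eta,\delta$. Let $G(t)=F(t)+F(-t)$. The function $G'\cos bt+bG\sin bt$ vanishes at $0$ and is nondecreasing as long as $\cos bt>0$ and $t\le 1$. Hence $G/\cos bt$ is nondecreasing there.

Put $Y=\gamma t^2$. Fix $t_0>0$ so small that, for large $n$ and $|t|\le t_0$, we have $\cos bt\ge0.95$ and
\[
\frac{1-s^2}{1-s_1^2}\cdot\frac{y-\eta}{(y+\delta)^2}\ge K(t):=\frac{0.95\,Y-1.05\,\eta}{(Y+\delta)^2}.
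\]
On $(0,t_0)$ the function $K$ changes sign once, from negative to positive, at a point $t_*$. Therefore
\[
\int_{-t_0}^{t_0}KF\,dt\ge\frac{G(t_*)}{\cos bt_*}\int_0^{t_0}K\cos bt\,dt\ge\frac{G(t_*)}{\cos bt_*}\int_0^{t_0}\frac{0.9\,Y-1.05\,\eta}{(Y+\delta)^2}\,dt .
\]
The mean of $Y$ on $(0,t_0)$ for the weight $(Y+\delta)^{-2}$ increases with $\delta$. It is asymptotic to $\delta$ as $\delta\to0$, because $\int_0^\infty t^2(1+t^2)^{-2}dt=\int_0^\infty(1+t^2)^{-2}dt$. So it is at least $(3-o(1))/n$. As $0.9\cdot3>1.05\cdot2.2$, the last integral is positive for large $n$.

Thus the neighborhood $|t|\le t_0$ of $s_1$ makes a nonnegative contribution, and so does its mirror image. Outside these neighborhoods, \eqref{ylim} bounds $y$ below by a positive constant. So $y>\eta$ there for large $n$, and the remaining contribution is positive.
\end{proof}

\begin{Lemma}\label{zeros}
Fix an integer $q\ge1$. Along a sequence of odd $n\to\infty$, let $k\le n-q$, $\delta>0$ and $\epsilon=\eta+\delta>0$ depend on $n$, with $n\epsilon$ bounded. Let $\Phi$ be a neutral mode with at most $n-k-q$ zeros in $(-1,1)$. Assume that these modes have nonpositive energy, or that $w$ is uniformly bounded. Then $\liminf n\epsilon\ge2q$.
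\end{Lemma}

\begin{proof}
Suppose that $n\epsilon\to e<2q$ along a subsequence. Choose $\tau\in(0,1)$ with $(1+\tau)e<2(q-\tau)$. By \eqref{ylim}, there is $\rho>r_0$ such that $w\le(1+\tau)\epsilon$ on the middle zone $Z=\{\rho\le r\le n\pi-\rho\}$. The number
\[
\mu=(n-q+\tau)(n-q+\tau+1)=\Lambda-2n(q-\tau)+O(1)
\]
is the $(n-k-q+1)$-th eigenvalue of $-\Delta_{k+\tau}$. For large $n$,
\begin{equation}\label{middle}
\Lambda(1-w)>\mu\quad\text{on }Z .
\end{equation}
We show that $\Phi$ has at least $n-k-q+1$ zeros, which is a contradiction. After passing to a subsequence there are two cases.

\smallskip\noindent\textbf{Case 1: $k\to\infty$.} Choose smooth even cutoffs with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=0$ outside $Z$, $\zeta_2=0$ for $2\rho\le r\le n\pi-2\rho$, and
\[
(\partial_\vartheta\zeta_1)^2+(\partial_\vartheta\zeta_2)^2\le C/\sin^2\vartheta .
\]
Let $B_k$ be the form of $-\Delta_k-\mu$. Let $G\ne0$ lie in the span of the first $n-k-q+1$ eigenfunctions of $-\Delta_{k+\tau}$. Once $2k\tau\ge C$, the IMS localization formula gives
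\[
B_k(\zeta_1G)+B_k(\zeta_2G)\le B_k(G)+C\int\frac{G^2}{1-s^2}\le B_{k+\tau}(G)\le0 .
\]
For large $k$ we have $k^2/\sin^2\vartheta\ge\mu$ on the support of $\zeta_2$, so $B_k(\zeta_2G)\ge0$. Also $\zeta_1G\ne0$, because $G$ is analytic. By \eqref{middle}, the form of $H_k+\Lambda w$ is negative on $\zeta_1G$. So this operator has at least $n-k-q+1$ negative eigenvalues, and its zero mode $\Phi$ has at least that many zeros.

\smallskip\noindent\textbf{Case 2: $k$ is constant.} The mode is even or odd, so we consider $\phi(r)=\Phi(\cos(r/n))$ for $0<r\le n\pi/2$. With $h=n\sin(r/n)$,
\begin{equation}\label{scaled}
\frac1h(h\phi')'+\Bigl(\frac\Lambda{n^2}(1-w)-\frac{k^2}{h^2}\Bigr)\phi=0 .
\end{equation}
Normalize by $\int_0^{\rho+1}\phi^2h\,dr=1$. The coefficients are bounded on $[\rho,\rho+1]$, so $\phi$ and $\phi'$ are bounded there. For $r\ge\rho$, the function $g=\sqrt h\,\phi$ solves $g''+(1+O(n^{-1}+r^{-2}))g=0$. By Gr\"onwall's inequality, $|g|\le C$ on $[\rho,n\pi/2]$. Hence $\int_\rho^{n\pi/2}w\phi^2h\,dr\le Cn\epsilon\le C$.

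Let $S=\int_0^{\rho+1}w^2\phi^2h\,dr$. If the energy is nonpositive, \eqref{energy} and Cauchy--Schwarz give
\[
S\le\int_0^{n\pi/2}w\phi^2h\,dr\le\sqrt S+C .
\]
So $S$ is bounded. This is also true if $w$ is bounded. By \eqref{scaled}, $\phi$ is then bounded in $H^2_{loc}(0,\infty)$. Multiplying \eqref{scaled} by $h\phi$ also gives $\int_0^\rho(\phi'^2+\phi^2/r^2)\,r\,dr\le C$. So a subsequence converges in $C^1_{loc}(0,\infty)$, and the limit is nonzero because no mass concentrates at $r=0$. By \eqref{ylim}, $w\to0$ for $r\ne r_0$. Since $w\phi$ is locally bounded in $L^2$, it tends weakly to zero. The limit of $\phi$ therefore solves Bessel's equation and has finite Dirichlet integral near $0$. It is a nonzero multiple of $J_k$.

Let $j_{k,l}$ be the $l$-th positive zero of $J_k$, and fix $l$ with $j_{k,l}>\rho$. Let $G$ be the eigenfunction of $-\Delta_{k+\tau}$ with eigenvalue $\mu$. It has $n-k-q$ zeros. In the variable $r$, its $l$-th zero tends to $j_{k+\tau,l}>j_{k,l}$. So for large $n$, $\Phi$ has at least $l$ zeros between each pole and the $l$-th zero of $G$ counted from that pole. The region between these two zeros of $G$ lies in $Z$ and consists of $n-k-q-2l+1$ nodal intervals of $G$. By \eqref{middle} and Sturm's comparison theorem, each contains a zero of $\Phi$. This gives $n-k-q+1$ zeros in total.
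\end{proof}

By \eqref{ylim}, $\langle y\rangle_{n-1}=1+O(1/n)$. So \eqref{etak} gives
\begin{equation}\label{etaup}
\eta_{n-1}\le\frac{2+o(1)}n .
\end{equation}
Let $n$ be large and $\eta_k<\eta\le\eta_{n-1}$. By Lemma \ref{far}, the modes with $\delta\ge3/n$ have negative energy. A mode in $X_k$ with $\delta<3/n$ lies on a branch $j\le\kappa-2$. So it has at most $n-k-3$ zeros, while $n(\eta+\delta)\le5.2<6$. By Lemma \ref{zeros} with $q=3$, such a mode can have nonpositive energy for only finitely many $n$. For all larger $n$, Lemma \ref{criterion} applies. This completes the proof of Theorem \ref{thm-}. \qed

\section{Asymptotics of the critical rotation rates}

\begin{proof}[Proof of Theorem \ref{thmasy}]
For $\omega_n^+$ we must show that $\min_k\nu_k(M)=2nM(1+o(1))$. By \eqref{Jensen} and Lemma \ref{U} (ii), $\nu_{n-1}(M)\le2nM(1+O(1/n))$.

For the lower bound, fix $\tau\in(0,\frac12)$. Use Lemma \ref{U} (ii) where $n\sin\vartheta$ is large. Where it is bounded, use the Mehler--Heine formula and the fact that $(1-|u(r)|)/r^2$ has a positive lower bound on bounded intervals. This gives
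\[
\frac M{M-U}\le1+\tau+\frac{C_\tau}{n^2\sin^2\vartheta}.
\]
Let $\nu=2nM(1-2\tau)$. For large $n$ we have $2C_\tau/n\le2\tau\le(k+\tau)^2-k^2$ for all $k$, and hence
\[
H_k+\frac\nu{M-U}\le-\Delta_{k+\tau}-\Lambda+2n(1-2\tau)(1+\tau).
\]
The $\kappa$-th eigenvalue of $-\Delta_{k+\tau}$ is $(n-1+\tau)(n+\tau)\le\Lambda-2n(1-\tau)$. So the $\kappa$-th eigenvalue of the left side is negative, and $\nu_k(M)>2nM(1-2\tau)$ for all $k$. This proves the formula for $\omega_n^+$, and for $\omega_n^-$ when $n$ is even.

For odd $n$ we must show that $n\eta_*\to2$. The upper bound is \eqref{etaup}. Choose $k$ with $\eta_k=\eta_*$, fix $\tau>0$, and consider the mode on the branch $j=\kappa$ at $\delta=\tau/n$. It has $n-k-1$ zeros. By \eqref{Jensen}, $n\epsilon$ is bounded, and so is $w\le\epsilon/\delta$. Lemma \ref{zeros} with $q=1$ gives
\[
\liminf n\eta_*\ge\liminf n(\epsilon-\delta)\ge2-\tau .
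\]
Letting $\tau\to0$ completes the proof.
\end{proof}

\end{document}
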